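\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\inn}{\mathsf{int}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\ex}{\mathsf{ex}}

\title{Graph Separation and First-Order Logic in Truly Linear FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

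\begin{document}
\maketitle

\begin{abstract}
A parameterized problem is in \emph{Truly Linear FPT} (TLFPT) if inputs of size $N$ can be solved in time $\OO(N)+f(k)$, where the hidden constant does not depend on the parameter $k$. The class is due to Bumpus et al.\ [arXiv:2606.02492]. Korhonen, Lokshtanov, and Saurabh showed that Courcelle's theorem holds in TLFPT [arXiv:2607.11230].

We give general methods for obtaining TLFPT algorithms on graphs of unbounded treewidth. First, we show that on \emph{arbitrary} undirected graphs, \textsc{Odd Cycle Transversal}, \textsc{Multiway Cut}, and the existence of an $s$--$t$ separator of size $k$ can be decided in time $\OO(n+m)+f(k)$. These results follow from TLFPT versions of two basic tools, unbreakable tree decompositions and treewidth reduction. Second, we show that first-order model checking takes time $\OO(n+m)+f(\varphi)$ on every class of polynomial expansion, and in particular on every proper minor-closed class. The constant in front of $n+m$ depends neither on the formula nor on the class. All of the algorithms are deterministic.
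\end{abstract}

\section{Introduction}
\label{sec:intro}
Many parameterized graph problems can be solved in \emph{linear FPT} time $f(k)\cdot(n+m)$, where $n$ and $m$ count the vertices and edges of the input and $k$ is the parameter. Such an algorithm may still make $f(k)$ passes over the graph. Bumpus et al.~\cite{BDE26} asked when the dependence on $k$ can be made additive. They called a running time of the form $\OO(n+m)+f(k)$ \emph{Truly Linear FPT} (TLFPT), and showed by diagonalization that it cannot be achieved for all linear FPT problems.

Korhonen, Lokshtanov, and Saurabh~\cite{KLS26} achieved it for all $\CMSO_2$-definable problems parameterized by treewidth. They cut the graph into small pieces with very small boundaries, and look up the behavior of each piece in a table. This covers problems in which the treewidth is bounded, or in which large treewidth determines the answer. It does not cover two other main families of linear FPT algorithms: those for separation problems on general graphs, and those for first-order logic on sparse graphs. In this paper we give TLFPT algorithms in both families. As in~\cite{BDE26,KLS26}, the model of computation is the word-RAM.

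Our first result makes no assumption on the graph. It applies for example to expanders, which cannot be cut into small pieces at all.

\begin{restatable}{theorem}{cutthm}
\label{thm:cuts}
Given an $n$-vertex $m$-edge graph $G$, a set $U\subseteq V(G)$, and an integer $k$, one can decide whether there is a set $X\subseteq U$ of size at most $k$ such that
\begin{enumerate}
\item \textup{(\textsc{Odd Cycle Transversal})} $G-X$ is bipartite, in time $\OO(n+m)+f(k)$;
\item \textup{(\textsc{Multiway Cut})} no two vertices of a given set $R$, of any size, are connected in $G-X$, in time $\OO(n+m)+f(k)$;
\item \textup{(\textsc{Multicut})} none of $\ell$ given pairs of distinct vertices is connected in $G-X$, in time $\OO(n+m)+f(k+\ell)$.
\end{enumerate}
Here $f$ is a computable function. The same holds for the edge-deletion versions, and also when $G[X]$ is required to belong to a fixed decidable hereditary graph class.
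\end{restatable}

Linear FPT algorithms for \textsc{Odd Cycle Transversal} were given by Iwata, Oka, and Yoshida~\cite{IOY14} and by Ramanujan and Saurabh~\cite{RS17}, and for \textsc{Multiway Cut} by Iwata, Yamaguchi, and Yoshida~\cite{IYY18}. Marx, O'Sullivan, and Razgon~\cite{MOR13} treated \textsc{Multicut} with few pairs and the constrained variants. To our knowledge, Theorem~\ref{thm:cuts} is new already for a single pair, where by Menger's theorem it decides the existence of $k+1$ disjoint paths. For this case, augmenting paths give time $\OO(k(n+m))$, sparsification~\cite{NI92} gives $\OO(m+k^2n)$, and maximum flow~\cite{CKL22} gives $m^{1+o(1)}$.

Theorem~\ref{thm:cuts} rests on a decomposition theorem for all graphs. A vertex set is \emph{$(q,k)$-unbreakable} if every separation of order at most $k$ has a side that contains at most $q$ of its vertices.

\begin{restatable}{theorem}{decthm}
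\label{thm:dec}
There are computable functions $a,q,f$ and an algorithm that, given an $n$-vertex $m$-edge graph $G$ and integers $k,t\ge1$, in time $\OO(n+m)+f(k,t)$ returns a tree decomposition of $G$ with $\OO(1+(n+m)/t)$ nodes, in which every adhesion has size at most $a(k)$ and every bag is $(q(k,t),k)$-unbreakable in $G$.
\end{restatable}

Unbreakable decompositions were introduced by Cygan et al.~\cite{CLP19}, and Korhonen~\cite{Kor25} computes them in time $k^{\OO(k^2)}n+\OO(m)$. In Theorem~\ref{thm:dec} the adhesion bound does not depend on $t$. Therefore, by choosing $t$ large, we can afford any computable function of the adhesion size as the time spent per node. In a graph of treewidth less than $k$, unbreakable sets have bounded size. There the theorem gives a decomposition of the kind used in~\cite{KLS26}, although with worse bounds.

From Theorem~\ref{thm:dec} we derive a TLFPT version of the treewidth reduction theorem of~\cite{MOR13}. Let $R\subseteq V(G)$ be a set of \emph{terminals}. A \emph{multiway cut} of $R$ is a set $X$, possibly containing terminals, such that each component of $G-X$ has at most one terminal. A vertex $v$ is \emph{$k$-essential} if it belongs to a set $X$ of size at most $k$ such that $v$ has neighbors in two different components of $G-X$ that both contain terminals. For example, all vertices of a minimal separator of size at most $k$ between two terminals are $k$-essential. The graph $\torso(G,S)$ is obtained from $G[S]$ by turning the neighborhood of each component of $G-S$ into a clique.

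\begin{restatable}{theorem}{redthm}
\label{thm:red}
There are computable functions $f,g$ and an algorithm that, given an $n$-vertex $m$-edge graph $G$, a set $R$ of terminals, and an integer $k\ge 1$, in time $\OO(n+m)+f(k)$ either concludes that $R$ has no multiway cut of size at most $k$, or returns a set $S$ that contains all terminals and all $k$-essential vertices and satisfies $\tw(\torso(G,S))\le g(k)$.
\end{restatable}

Our second main result is a meta-theorem for first-order logic. Let $\nabla_r(G)$ be the largest ratio $|E(H)|/|V(H)|$ over the depth-$r$ minors $H$ of $G$. Let $\ex(G)$ be the least integer $c\ge1$ such that $\nabla_r(G)\le(r+2)^c$ for all $r\ge0$. A graph class has \emph{polynomial expansion} if $\ex$ is bounded on it. By a theorem of Dvo\v{r}\'ak and Norin~\cite{DN16}, a subgraph-closed class has polynomial expansion exactly when its graphs have balanced separators of size $\OO(n^{1-\delta})$ for some $\delta>0$.

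\begin{restatable}{theorem}{fothm}
\label{thm:fo}
There are a computable function $f$ and an algorithm that, given an $n$-vertex $m$-edge vertex-labeled graph $G$, an integer $c\ge1$, and a first-order sentence $\varphi$, in time $\OO(n+m)+f(c,\varphi)$ either concludes that $\ex(G)>c$, or decides whether $G\models\varphi$.
\end{restatable}

First-order model checking is linear FPT on planar graphs by the work of Frick and Grohe~\cite{FG01}, and on all classes of bounded expansion by the work of Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT13}. In these algorithms the factor in front of $n$ grows with the formula. We are not aware of an earlier TLFPT algorithm even for planar graphs. The following are typical consequences.

\begin{restatable}{corollary}{focor}
\label{cor:fo}
\textsc{Subgraph Isomorphism} and \textsc{Induced Subgraph Isomorphism} parameterized by the pattern, and \textsc{Distance-$r$ Dominating Set} and \textsc{Distance-$r$ Independent Set} parameterized by $r$ and the solution size, are in TLFPT on every class of polynomial expansion. They are also in TLFPT on $K_h$-minor-free graphs, with $h$ as an additional parameter.
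\end{restatable}

\paragraph{Sketch of the proofs.}
For Theorem~\ref{thm:dec} we follow the plan of~\cite{KLS26}: shrink the graph by a large factor $s$, run a linear FPT algorithm on the result, and lift its output. After we set aside the few vertices of large degree, the large components can be cut into connected sets and contracted. The difficulty lies in the small components. Under bounded treewidth they have few distinct neighborhoods, but in general their neighborhoods form an arbitrary hypergraph. Korhonen~\cite{Kor25}, extending Bodlaender~\cite{Bod96}, handles a similar situation with $k^{\OO(1)}$ work per vertex, which we cannot afford.

We write the neighborhood of each small component as a word, and find its shortest prefix that is shared by only few components. We then replace the component by two stars. One is centered at the last letter of this prefix, and the other at a new vertex that stands for the rest of the prefix. Few new vertices are needed, because the rest of the prefix is shared by many components. Each pair of centers serves few components, so small separators lift to bounded separators. Conversely, $k$ deleted vertices can spell only a bounded number of prefixes, so small separators of $G$ survive the replacement.

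For Theorem~\ref{thm:red}, we observe that inside an unbreakable bag, an essential vertex can be reached from the terminals by a short path of low-degree vertices. One truncated breadth-first search per bag therefore replaces the repeated flow computations of~\cite{MOR13}. Theorem~\ref{thm:cuts} then follows from the main result of~\cite{KLS26}. For \textsc{Odd Cycle Transversal} we first need an approximate solution, which we get by shrinking the bipartite double cover.

For Theorem~\ref{thm:fo} we divide the graph into pieces of bounded size whose boundaries have small total size. A single boundary is too large for finite-state dynamic programming. Instead, we restrict each quantifier to a set of representatives in each piece, whose number is linear in the size of the boundary. The representatives are found by table lookup. Deleting all other vertices of the pieces halves the graph, and we repeat.

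\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Machine words have length logarithmic in the input size. The notation $\OO(\cdot)$ hides only absolute constants, and $f$ denotes a computable function that may change between statements. If the input size is bounded in terms of the parameters, we can afford to simulate longer words. Hence we assume that all numbers of the form $(\log n)^{f(k)}$ fit in a word.

\subsection{Graphs}
Graphs are simple and undirected, and $|G|=|V(G)|+|E(G)|$. We use $n$ and $m$ for the numbers of vertices and edges of $G$, and assume that $V(G)=[n]$. We identify components with their vertex sets, and $N(J)$ is the set of vertices outside $J$ that have a neighbor in $J$. A \emph{depth-$r$ minor} is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. A depth-$r$ minor of a depth-$\rho$ minor is a depth-$(2r\rho+r+\rho)$ minor; see~\cite{NO12}.

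We write a tree decomposition as $\cT=(T,\bag)$, and its size is $|\cT|=\sum_{x\in V(T)}(1+|\bag(x)|)$. The \emph{adhesion} of an edge $xy$ of $T$ is $\bag(x)\cap\bag(y)$. A decomposition with $p$ nodes and adhesions of size at most $a$ has size at most $n+(a+1)p$. Every clique lies in some bag. If $T$ is rooted, the \emph{top node} of a vertex is the highest node whose bag contains it. If a non-empty set lies in some bag, then the highest such bag is at the deepest of the top nodes of its elements.

\begin{lemma}[folklore, see {\cite[Section 3]{KLS26}}]
\label{lem:chop}
A connected graph $G$ with at least $h$ vertices and maximum degree at most $\Delta\ge 1$ can be partitioned in time $\OO(|G|)$ into connected sets of size between $h$ and $h\Delta$.
\end{lemma}

\subsection{Separations}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. Thus $Y$ is $(q,k)$-unbreakable if $\min(|A\cap Y|,|B\cap Y|)\le q$ for all separations $(A,B)$ of order at most $k$. The next fact is standard.

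\begin{lemma}
\label{lem:main}
Let $Y$ be $(q,k)$-unbreakable with $q\ge k$, and let $|X|\le k$. Then there is a set $M$, either empty or a component of $G-X$, with $|Y\setminus M|\le3q$.
\end{lemma}
\begin{proof}
If a component $M$ has more than $q$ vertices of $Y$, then the separation $(M\cup X,V(G)\setminus M)$ shows that $|Y\setminus M|\le q$. Otherwise we show that $|Y|\le 3q$. We may assume $|Y|>q$. Start with $A=X$ and add components until $|A\cap Y|>q$. At this point $|A\cap Y|\le2q$, and unbreakability gives $|Y\setminus A|\le q$.
\end{proof}

We use the following three algorithms.

\begin{theorem}[\cite{Kor25}]
\label{thm:lean}
Given $G$ and $k$, one can compute in time $f(k)\,n+\OO(m)$ a tree decomposition of $G$ with adhesions of size at most $k$ and $(k,k)$-unbreakable bags.
\end{theorem}

\begin{theorem}[\cite{NI92}]
\label{thm:ni}
Given $G$ and $k$, one can compute in time $\OO(|G|)$ a spanning subgraph $G'$ with at most $(k+1)n$ edges such that $G-Z$ and $G'-Z$ have the same components whenever $|Z|\le k$.
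\end{theorem}

\begin{theorem}[\cite{IOY14,RS17}]
\label{thm:linoct}
Given $G$ and $k$, one can in time $f(k)\,|G|$ find an odd cycle transversal of size at most $k$ or conclude that there is none.
\end{theorem}

\subsection{Logic}
\begin{theorem}[\cite{KLS26}]
\label{thm:kls}
Given $G$, an integer $w\ge\tw(G)$, and a $\CMSO_2$-sentence $\varphi$, one can decide whether $G\models\varphi$ in time $\OO(|G|)+f(w,\varphi)$.
\end{theorem}

In Theorem~\ref{thm:kls} the sentence may also use $\OO(1)$ unary predicates and any number of named vertices. To encode them, attach at least two pendant vertices to every vertex, so that their number determines the predicates and the name. This takes $\OO(1)$ new vertices for each unnamed vertex.

In a \emph{labeled} graph every vertex has a label from a set $[\gamma]$, which formulas can test. For tuples $\bar u,\bar v$ of equal length, we write $(G,\bar u)\equiv_q(H,\bar v)$ if Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game from this position. Equivalently, the tuples satisfy the same first-order formulas of quantifier rank at most $q$. For tuples of length one, the number of equivalence classes is bounded by a computable function of $q$ and $\gamma$.

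\subsection{Sorting and tabulation}
A list of at most $N$ words over $[N]$ of total length $\OO(N)$ can be sorted, and its trie built, in time $\OO(N)$~\cite{AHU74}. We use this to group equal sets and to remove parallel edges. It also gives tabulation, as in~\cite{KLS26}.

\begin{lemma}
\label{lem:tab}
Consider a procedure that takes a graph with at most $\nu\ge 2$ vertices and labels from $[\gamma]$, runs in time at most $\theta$, and outputs one word for each vertex. Its output on a list of labeled subgraphs of $G$ of total size $\OO(|G|)$, each with at most $\nu$ vertices, can be computed in time $\OO(|G|)+(\gamma\nu)^{\OO(\nu^2)}\theta$.
\end{lemma}
\begin{proof}
Renumber the vertices of each subgraph starting from $1$, and write its labels and edges as a word. There are $(\gamma\nu)^{\OO(\nu^2)}$ possible words. Group equal words, run the procedure once for each group, and copy the output.
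\end{proof}

\section{Computing an unbreakable decomposition}
\label{sec:dec}
The goal of this section is the following theorem.

\decthm*

We begin with the construction that shrinks the graph. Let $s\ge2$. An \emph{$s$-clustering} of $G$ is a partition of $V(G)$ into connected sets of size at most $s^2$, each designated as a \emph{block} or a \emph{crumb}. We require that at most $s^2$ edges leave each crumb, and that every neighbor of a crumb forms a block by itself. We identify such a vertex with its block. Each crumb $C$ comes with an ordering of $N(C)$, called its \emph{word}.

\begin{lemma}
\label{lem:cluster}
An $s$-clustering with at most $2|G|/s$ blocks can be computed in time $\OO(|G|)$.
\end{lemma}
\begin{proof}
Each of the at most $2m/s$ vertices of degree more than $s$ becomes a block. In the rest of the graph, the components with fewer than $s$ vertices become crumbs, with arbitrary orderings of their neighborhoods. Lemma~\ref{lem:chop} cuts the other components into at most $n/s$ blocks of size between $s$ and $s^2$.
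\end{proof}

Fix an $s$-clustering. A non-empty word is \emph{heavy} if it is a prefix of the words of more than $s^4$ crumbs. A crumb is \emph{common} if its word is empty or heavy, and \emph{rare} otherwise. Let $G^+$ be obtained from $G$ by turning the letters of each heavy word into a clique. Let $G^\circ$ be obtained from $G^+$ by deleting the common crumbs.

Let $C$ be a rare crumb, and let $x_1\cdots x_j$ be the shortest non-empty prefix of its word that is not heavy. The \emph{anchors} of $C$ are the block $x_j$ and, if $j>1$, the heavy word $x_1\cdots x_{j-1}$. The \emph{sketch} is the graph $Q$ whose vertices are the blocks and the heavy words, where a one-letter word is regarded as different from its letter. It has the following edges.
\begin{itemize}
\item[(E1)] Two blocks are adjacent if $G^+$ has an edge between them.
\item[(E2)] A heavy word is adjacent to each of its letters.
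\item[(E3)] Each anchor of a rare crumb $C$ is adjacent to every vertex of $N(C)$ other than itself.
\end{itemize}
For $v\in V(G^\circ)$ we define $\anc(v)\subseteq V(Q)$ as follows. If $v$ is in a block, then $\anc(v)$ consists of this block. Otherwise it consists of the anchors of the crumb containing $v$. For $Z\subseteq V(Q)$ let
\[\lift(Z)=\{v\in V(G^\circ):\anc(v)\subseteq Z\}.\]
Finally, let $\kappa(k)=2k+(k+1)^k$. It is important that $\kappa$ does not depend on $s$.

\begin{lemma}
\label{lem:sketch}
Given an $s$-clustering with $b$ blocks, we can compute $G^+$, $Q$, and $\anc$ in time $\OO(|G|)$. We have $|V(Q)|\le b+m/s$, and the following hold.
\begin{enumerate}
\item[(a)] Each set $\anc(v)$ is a clique of $Q$, and so is $\anc(u)\cup\anc(v)$ for each edge $uv$ of $G^\circ$.
\item[(b)] $|\lift(Z)|\le s^7|Z|^2$ for every $Z\subseteq V(Q)$.
\item[(c)] Let $k\le s$. Then $G$ and $G^+$ have the same separations of order at most $k$. For each such separation $(A,B)$ there is a separation $(A',B')$ of $Q$ of order at most $\kappa(k)$ with $A\cap V(G^\circ)\subseteq\lift(A')$ and $B\cap V(G^\circ)\subseteq\lift(B')$.
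\end{enumerate}
\end{lemma}
\begin{proof}
The words of the crumbs have total length at most $m$, so there are at most $m/s^4$ heavy words. We read the heavy words and the anchors off the trie. Each heavy word has at most $s^2$ letters and creates $\OO(s^4)$ edges, and (E3) creates at most $2m$ edges in total. This gives the running time and the bound on $|V(Q)|$.

Item (a) is immediate from (E1) and (E3). For (b), the anchors of a rare crumb determine a prefix of its word that is not heavy. So one set of anchors is shared by at most $s^4$ crumbs, and one value of $\anc$ is taken by at most $s^6+s^2\le s^7$ vertices. At most $|Z|^2$ values of $\anc$ are subsets of $Z$.

We turn to (c). Two letters of a heavy word are joined through more than $k$ disjoint crumbs, which proves the first statement. Let $X=A\cap B$. Let $Z$ be the union of the sets $\anc(v)$ for $v\in X\cap V(G^\circ)$, together with the heavy words that have all their letters in $X$. Words have no repeated letters, so $|Z|\le\kappa(k)$.

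For $z\in V(Q)\setminus Z$, define its \emph{support} to be $z$ itself if $z$ is a block, and the set of its letters outside $X$ if $z$ is a word. The support is a non-empty connected subset of $G^+-X$. Adjacent vertices of $Q-Z$ have their supports in the same component of $G^+-X$. This is clear for (E1) and (E2). If the edge arises in (E3) from a crumb $C$, then an anchor of $C$ is outside $Z$, so $C$ avoids $X$, and both supports contain a neighbor of $C$.

Let $A'$ consist of $Z$ and the vertices with support in $A$, and define $B'$ in the same way. By the previous paragraph, $(A',B')$ is a separation of $Q$ with $A'\cap B'=Z$. Let $v\in A\cap V(G^\circ)$ and $z\in\anc(v)\setminus Z$. Then the block or crumb containing $v$ avoids $X$, and the support of $z$ is in the same component of $G^+-X$ as $v$. Hence $z\in A'$. The argument for $B$ is symmetric.
\end{proof}

The next lemma attaches many small components to a decomposition while creating few nodes.

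\begin{lemma}
\label{lem:absorb}
Let $Y\subseteq Y'\subseteq V(G)$. Let $\cT$ be a tree decomposition of $G[Y]$ with adhesions of size at most $a$, whose bags are $(q,k)$-unbreakable in $G$. Suppose that every component $J$ of $G[Y'\setminus Y]$ has at most $\sigma$ vertices, and that $N(J)\cap Y$ has size at most $a$ and lies in a bag.

Given $t$, we can in time $\OO(|G|+|\cT|)$ turn $\cT$ into a tree decomposition of $G[Y']$ with at most $n/t$ new nodes and adhesions of size at most $a$, whose bags are $(q',k)$-unbreakable in $G$ for $q'=q+a+\sigma(k+2^qt)$.
\end{lemma}
\begin{proof}
Group the components by the set $F=N(J)\cap Y$. For each $F$ that occurs, use the top nodes to find a node $x$ with $F\subseteq\bag(x)$. While the group has at least $t$ components, remove $t$ of them, and attach to $x$ a new leaf whose bag consists of these components and $F$. Add the fewer than $t$ remaining components to $\bag(x)$. This gives a tree decomposition with the required adhesions and number of nodes. The new leaves have bags of size at most $a+\sigma t\le q'$.

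Consider an old node with original bag $Y_x$ and a separation $(A,B)$ of order at most $k$, say with $|A\cap Y_x|\le q$. At most $k$ components added to this bag meet $A\cap B$. Any other added component $J$ that meets $A$ lies in $A\setminus B$, and so $N(J)\cap Y\subseteq A\cap Y_x$. There are at most $2^qt$ such components. Thus $A$ contains at most $q'$ vertices of the new bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $K=\kappa(k)$, and let $s\ge\max(2,k)$ be at least the factor $f(K)$ of Theorem~\ref{thm:lean}. Set $a=s^7K^2$, which depends only on $k$. By increasing $t$ we may assume that $t\ge a$.

Compute a clustering and its sketch $Q$ by Lemmas~\ref{lem:cluster} and~\ref{lem:sketch}. The sketch has at most $3|G|/s$ vertices and $\OO(|G|)$ edges. Therefore Theorem~\ref{thm:lean} gives in time $\OO(|G|)$ a tree decomposition $(T,\beta)$ of $Q$ with adhesions of size at most $K$ and $(K,K)$-unbreakable bags. In particular, its size is $\OO(|G|)$.

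By Lemma~\ref{lem:sketch}(a), the sets $\lift(\beta(x))$ form a tree decomposition of $G^\circ$. Since $\lift$ commutes with intersection, its adhesions have size at most $a$ by (b). Its bags are $(a,k)$-unbreakable in $G^+$. Indeed, take $(A,B)$ and $(A',B')$ as in (c), say with $|A'\cap\beta(x)|\le K$. Then $A\cap\lift(\beta(x))\subseteq\lift(A'\cap\beta(x))$, which has size at most $a$.

This lifted decomposition may be too large to write down, so we reduce the tree first. Root $T$ and give each node $x$ the weight $1+|\beta(x)|$. Going bottom-up, mark a node if the total weight of the node and of the descendants reachable from it through unmarked nodes is at least $t$. Mark also the root, and close the marked set under least common ancestors. The resulting set $W$ has size $\OO(1+|G|/t)$. Every component of $T-W$ has weight less than $t$ and at most two neighbors in $W$. At most $|W|$ components have two neighbors, and we contract each of them into a node. The other components are entire rooted subtrees, and we delete them.

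Applied to the lifted decomposition, these operations give a tree decomposition $\cT_0$ of $G^\circ[Y]$, where $Y$ is the union of the remaining bags. It has $\OO(1+|G|/t)$ nodes and adhesions of size at most $a$. By (b), the bag of a contracted node has size at most $\sigma=s^7t^2$. As $\sigma\ge a$, all bags are $(\sigma,k)$-unbreakable. Each component of $G^\circ-Y$ occurs within a single deleted subtree. So it has at most $\sigma$ vertices, and its neighbors in $Y$ lie in the adhesion above that subtree.

We compute $\cT_0$ directly from $(T,\beta)$. The top node of $v\in V(G^\circ)$ in the lifted decomposition is the deepest top node of an element of $\anc(v)$, so it is found in constant time. A bag of $\cT_0$ consists of the vertices whose top node corresponds to it, and of the lift of the adhesion to its parent. For each edge of $\cT_0$ we list the at most $K^2$ subsets of size one or two of its adhesion in $(T,\beta)$. Sorting these lists together with the sets $\anc(v)$ gives all the lifted adhesions. The time is $\OO(|G|+a(1+|G|/t))=\OO(|G|+a)$.

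Finally we apply Lemma~\ref{lem:absorb} twice in the graph $G^+$. The first application extends $\cT_0$ from $Y$ to $V(G^\circ)$, and the second adds the common crumbs. The second is possible because the neighborhood of a common crumb is a clique of $G^\circ$ of size at most $s^2\le a$. The result is a tree decomposition of $G^+$, and hence of $G$. By Lemma~\ref{lem:sketch}(c), its bags are as unbreakable in $G$ as they are in $G^+$.
\end{proof}

\section{Separation problems}
We first prove the treewidth reduction theorem, and then combine it with Theorem~\ref{thm:kls}.

\subsection{Proof of Theorem~\ref{thm:red}}

\redthm*
\begin{proof}
Let $a=a(k)\ge1$. Apply Theorem~\ref{thm:dec} with $t=2^aa^2$, and let $q=\max(k,q(k,t))$. Root the resulting decomposition $(T,\bag)$. It has size $\OO(|G|)+f(k)$, and we can afford time $\OO(2^aa^2)$ for each node.

Let $\adh(x)$ be the adhesion between a node $x$ and its parent, or $\emptyset$ if $x$ is the root. Let $\inn(x)$ be the union of the bags in the subtree of $x$, minus $\adh(x)$. An \emph{$x$-component} is a component of $G[\inn(x)]$. Its neighborhood lies in $\adh(x)$. A \emph{component below $x$} is a $y$-component for a child $y$ of $x$. These are exactly the components of $G[\inn(x)\setminus\bag(x)]$.

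Let $G_x$ be the graph on $\bag(x)$ that has the edges of $G[\bag(x)]$ with an end outside $\adh(x)$, and a clique on $N(J)$ for each component $J$ below $x$. For $v\in\inn(x)$, let $\proj_x(v)=\{v\}$ if $v\in\bag(x)$, and let $\proj_x(v)=N(J)$ if $v$ is in the component $J$ below $x$. Let $R_x$ be the union of $\proj_x(v)$ over all terminals $v\in\inn(x)$.

\begin{claim}
All graphs $G_x$ and sets $R_x$ can be computed in time $\OO(|G|)+f(k)$.
\end{claim}
\begin{claimproof}
We fill a table for each node $x$, going bottom-up. For each subset of $\adh(x)$, it records whether the subset is the neighborhood of an $x$-component, and whether some such component contains a terminal. Each edge of $G$ is used by exactly one node, namely the deeper of the top nodes of its ends. From these edges, the terminals in $\bag(x)$, and the tables of the children, we obtain $G_x$ and $R_x$, spending time $\OO(2^aa^2)$ per child.

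The $x$-components that meet $\bag(x)$ correspond to the components of $G_x-\adh(x)$. They have the same neighborhoods, and they contain a terminal exactly when they meet $R_x$. The other $x$-components are the components below $x$ whose neighborhood lies in $\adh(x)$. So one traversal of $G_x$ and of the children's tables gives the table of $x$.
\end{claimproof}

Let $d=3q+(k+1)a$.

\begin{claim}
\label{cl:degree}
Let $|X|\le k$, and let $M$ be the set given by Lemma~\ref{lem:main} for $\bag(x)$ and $X$. Then every vertex of $\bag(x)\setminus(M\cup X)$ has degree at most $d$ in $G_x$. If $X$ is a multiway cut of $R$, then $|R_x|\le d$.
\end{claim}
\begin{claimproof}
Let $F$ consist of $\bag(x)\setminus M$ and the neighborhoods of the at most $k$ components below $x$ that meet $X$. Then $|F|\le3q+ka$. A component $J$ below $x$ that is not contained in $M$ has $N(J)\subseteq F$, because it either meets $X$ or lies in another component of $G-X$. Hence every vertex of $\bag(x)\setminus(M\cup X)$ has all its $G_x$-neighbors in $F$. Likewise $\proj_x(v)\subseteq F$ for every $v\in\inn(x)\setminus M$. If $X$ is a multiway cut, then $M$ has at most one terminal, which contributes at most $a$ further vertices to $R_x$.
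\end{claimproof}

If $|R_x|>d$ for some $x$, we report that there is no multiway cut of size at most $k$. Otherwise we define sets $S_x\subseteq\bag(x)$ top-down. Let $A_x=S_p\cap\adh(x)$, where $p$ is the parent of $x$, and let $A_x=\emptyset$ at the root. Call an $x$-component \emph{live} if its neighborhood is contained in $A_x$. Let $F_x$ be the set of vertices that can be reached in $G_x$ from $A_x\cup R_x$ by a path with at most $3q$ edges, in which every vertex except possibly the last has degree at most $d$. We set
\[S_x=A_x\cup\{v\in F_x: v\text{ lies in a live $x$-component}\},\qquad S=\bigcup_xS_x .\]
Breadth-first search computes $S_x$ in time $\OO(1+|G_x|)$, and $|S_x|\le(a+d)(d+1)^{3q}$. The sets of adjacent nodes agree on their adhesion, so $S\cap\bag(x)=S_x$ for all $x$.

\begin{claim}
Every vertex $v$ that is a terminal or is $k$-essential belongs to $S$.
\end{claim}
\begin{claimproof}
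We show that if $v$ lies in a live $x$-component $I$, then $\proj_x(v)\subseteq S_x$. This suffices. At the root all components are live. Moreover, $\proj_x(v)\subseteq S_x$ says either that $v\in S$, or that $v$ lies in a live $y$-component for a child $y$ of $x$.

We have $\proj_x(v)\subseteq I\cup N(I)$ and $N(I)\subseteq A_x$. So it is enough to show that $\proj_x(v)\subseteq F_x$. For a terminal this holds because $R_x\subseteq F_x$.

Now let $X$ witness that $v$ is $k$-essential, and let $M$ be as in Claim~\ref{cl:degree}. Some component of $G-X$ other than $M$ contains a terminal and a neighbor of $v$. Let $P$ be a path through this component from the terminal to $v$. If $P$ is not contained in $I$, shorten it so that it starts at its last vertex outside $I$. Now $P$ starts in $A_x$ or at a terminal in $I$, and all its other vertices are in $I$.

Let $u_1,\dots,u_j$ be the vertices of $P-v$ in $\bag(x)$, in the order of $P$. They avoid $M\cup X$, so $j\le3q$ and each has degree at most $d$ in $G_x$. If $j=0$, then $P-v$ lies in a component $J$ below $x$ that contains a terminal, and $\proj_x(v)\subseteq N(J)\subseteq R_x$. If $j\ge1$, then $u_1\in A_x\cup R_x$, and $u_1\cdots u_j$ is a path of $G_x$. Every vertex of $\proj_x(v)$ is equal to $u_j$ or adjacent to it in $G_x$. In both cases $\proj_x(v)\subseteq F_x$.
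\end{claimproof}

\begin{claim}
The sets $S_x$ form a tree decomposition of $\torso(G,S)$.
\end{claim}
\begin{claimproof}
We first show by induction from the leaves that an $x$-component $I$ that is not live avoids $S$. By definition $I\cap\bag(x)$ avoids $S_x$. A component $J\subseteq I$ below $x$ either has a neighbor in $I\cap\bag(x)$, or equals $I$ and has a neighbor in $\adh(x)\setminus A_x$. In both cases $N(J)\not\subseteq S_x$, so $J$ is not live and induction applies.

The sets $S_x=S\cap\bag(x)$ form a tree decomposition of $G[S]$. It remains to find, for each component $D$ of $G-S$, a bag containing $N(D)$. Let $x$ be the highest node whose bag meets $D$, so that $D\subseteq\inn(x)$. Suppose that some $u\in N(D)$ is not in $\bag(x)$. Then $u$ lies in a component $J$ below $x$. As $u\in S$, this component is live, so $N(J)\subseteq S$. The connected set $D$ meets $J\cup N(J)$ and avoids $N(J)$, so $D\subseteq J$. This contradicts the fact that $D$ meets $\bag(x)$.
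\end{claimproof}

The theorem follows with $g(k)=(a+d)(d+1)^{3q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cuts}}
An instance of \textsc{Odd Cycle Transversal} has no terminals. We obtain them from an approximate solution, which we find by using the sketch a second time.

\begin{lemma}
\label{lem:octapx}
There is a computable function $g$ such that, given $G$ and $k\ge1$, we can in time $\OO(|G|)+f(k)$ either conclude that $G$ has no odd cycle transversal of size at most $k$, or find one of size at most $g(k)$.
\end{lemma}
\begin{proof}
Let $K=\kappa(2k)$. Let $s\ge2k$ be at least $K\cdot f(K)$, where $f$ is from Theorem~\ref{thm:linoct}. Compute an $s$-clustering of $G$ by Lemma~\ref{lem:cluster}. If more than $k$ of its parts induce non-bipartite graphs, we answer no. Otherwise let $Y_0$ be the union of these parts, so $|Y_0|\le ks^2$, and let $G_1=G-Y_0$.

Let $D$ be the bipartite double cover of $G_1$. It has the vertex set $V(G_1)\times\{0,1\}$ and the edges $(u,i)(v,1-i)$ for $uv\in E(G_1)$. Let $\iota$ be the automorphism that changes the second coordinate. Each remaining part is connected and bipartite, so its preimage consists of two non-adjacent copies of it that are exchanged by $\iota$. These copies form an $s$-clustering of $D$. We choose the words so that $\iota$ maps the word of each crumb to the word of its other copy. Let $Q$ be the sketch of this clustering. It has $\OO(|G|/s)$ vertices. The map $\iota$ induces an automorphism of $Q$ without fixed points, also denoted by $\iota$, and $\anc(\iota v)=\iota(\anc(v))$.

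Call $Z\subseteq V(Q)$ \emph{splitting} if $\iota(Z)=Z$ and no component of $Q-Z$ contains both a vertex and its image under $\iota$.

Suppose that $G_1-X$ has a proper coloring $\chi$ with colors $\{0,1\}$, where $|X|\le k$. Let $A=\{(v,i):v\in X\text{ or }\chi(v)=i\}$. Then $(A,\iota(A))$ is a separation of $D$ of order at most $2k$. The construction in the proof of Lemma~\ref{lem:sketch}(c) commutes with $\iota$, so it gives a separation $(A',\iota(A'))$ of $Q$. Thus $Q$ has a splitting set of size at most $K$.

Conversely, let $Z$ be splitting, and let $Y_1$ be the projection of $\lift(Z)$ to $V(G_1)$. We claim that $G_1-Y_1$ is bipartite. Crumbs are bipartite and adjacent only to blocks, so an odd cycle would contain a vertex $v$ of a block. It would lift to a path from $(v,0)$ to $(v,1)$ in $D-\lift(Z)$. The neighborhoods of common crumbs are cliques of $D^\circ$, so there would also be such a path in $D^\circ-\lift(Z)$. The sets $\anc(u)\setminus Z$ along this path are non-empty, and by Lemma~\ref{lem:sketch}(a) they lie in one component of $Q-Z$. This component contains the blocks of both $(v,0)$ and $(v,1)$, a contradiction. Hence $Y_0\cup Y_1$ is an odd cycle transversal of $G$ of size at most $ks^2+s^7|Z|^2$.

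It remains to find a splitting set of size at most $2K$, provided that one of size at most $K$ exists. Apply Theorem~\ref{thm:ni} to $Q$ with parameter $2K$, and let $Q'$ be the union of the resulting subgraph and its image under $\iota$. Let $\Gamma$ be obtained from $Q'$ by subdividing every edge once and then adding an edge between $z$ and $\iota(z)$ for each $z\in V(Q)$. We have $|\Gamma|=\OO(K|G|/s)$, so we can run Theorem~\ref{thm:linoct} on $\Gamma$ with parameter $K$ in time $\OO(|G|)$.

If $Z$ is splitting, then $\iota$ pairs up the components of $Q-Z$. Color one component of each pair with $0$ and the other with $1$, and color each subdivision vertex differently from its remaining neighbors. This shows that $\Gamma-Z$ is bipartite. So if the algorithm finds no transversal, we answer no.

Otherwise, replace each subdivision vertex in the transversal by one of its neighbors, and close the set under $\iota$. We get a set $Z\subseteq V(Q)$ of size at most $2K$ such that $\Gamma-Z$ is bipartite. A path from $z$ to $\iota(z)$ in $Q'-Z$ would give an odd cycle in $\Gamma-Z$. Since $Q-Z$ and $Q'-Z$ have the same components, $Z$ is splitting.
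\end{proof}

\cutthm*
\begin{proof}
The case $k=0$ is a graph traversal. For the edge-deletion versions, replace every edge by a path of length three and let $U$ be the set of new vertices. So consider vertex deletion, with a hereditary constraint on $G[X]$. It suffices to look for inclusion-minimal solutions. For $S\subseteq V(G)$, let $G_S$ be obtained by contracting each component of $G-S$. Then $\tw(G_S)\le\tw(\torso(G,S))+1$. For $X\subseteq S$, two vertices of $S$ are connected in $G-X$ if and only if they are connected in $G_S-X$.

For \textsc{Multiway Cut}, apply Theorem~\ref{thm:red} to $R$ and $k$, and answer no if it finds that there is no multiway cut. For \textsc{Multicut}, let $R$ consist of the vertices in the pairs and use the parameter $k+2\ell$. Here the algorithm returns a set $S$, because $R$ is a multiway cut of itself.

In both problems, let $X$ be a minimal solution and let $v\in X\setminus R$. By minimality, $G-(X\setminus\{v\})$ has a path through $v$ between two terminals that $X$ separates. Thus $v$ is essential, and $X\subseteq S$. The existence of a solution within $S\cap U$ is expressed on $G_S$ by a $\CMSO_2$-sentence that depends only on the parameters. It uses predicates for $S\cap U$ and $R$, and names for the vertices of the pairs. The constraint on $G[X]$ is a finite list of allowed graphs. We finish with Theorem~\ref{thm:kls}.

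For \textsc{Odd Cycle Transversal}, we compute a transversal $Y$ by Lemma~\ref{lem:octapx} and use the reduction of Reed, Smith, and Vetta~\cite{RSV04}. Fix a proper coloring $\chi$ of $G-Y$ with colors $\{0,1\}$. Let $G^*$ consist of $G-Y$ and of two terminals $y^0,y^1$ for each $y\in Y$, where $y^i$ is adjacent to the neighbors of $y$ that have color $i$ under $\chi$. For $X\subseteq V(G)$, let $X^*$ be obtained by replacing each $y\in X\cap Y$ with $y^0$ and $y^1$. Then $G-X$ is bipartite if and only if
\begin{itemize}
\item[$(*)$] there is a proper coloring $\psi$ of $G[Y\setminus X]$ with colors $\{0,1\}$ such that no component of $G^*-X^*$ contains both a terminal $y^{\psi(y)}$ and a terminal $z^{1-\psi(z)}$.
\end{itemize}
Indeed, an extension of $\psi$ to $G-X$ keeps or reverses $\chi$ on each component of $G-Y-X$. It is proper exactly when it reverses $\chi$ at the neighbors of all terminals of the first kind, and keeps $\chi$ at the neighbors of all terminals of the second kind.

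Let $X$ be a minimal solution with coloring $\psi$, and let $v\in X\setminus Y$. Condition $(*)$ fails for $X\setminus\{v\}$ and $\psi$, so $X^*$ witnesses that $v$ is $2k$-essential in $G^*$. Theorem~\ref{thm:red} with parameter $2k+2|Y|$ therefore returns a set $S$ that contains $X^*$ for every minimal solution $X$. On $G^*_S$ with named terminals, we express $(*)$ by a disjunction over the choices of $X\cap Y$ and $\psi$, followed by quantification over the at most $k$ vertices of $X\setminus Y$. The constraint on $G[X]$ is expressible because $G[Y]$ can be built into the sentence, and a vertex outside $Y$ is adjacent to $y$ exactly when it is adjacent to $y^0$ or $y^1$. The length of the sentence is bounded in terms of $k$, and Theorem~\ref{thm:kls} completes the proof.
\end{proof}

\section{First-order model checking}
We now prove Theorem~\ref{thm:fo}. This section is independent of the previous two. Throughout, $\varepsilon$ is the reciprocal of a positive integer, and $b,c\ge1$ and $L\ge3$ are integers.

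\subsection{Computing a separator}
An \emph{$(\varepsilon,\sigma)$-separator} of $G$ is a set $X$ of at most $\varepsilon n$ vertices such that every component of $G-X$ has at most $\sigma$ vertices. We compute one by running a slow algorithm on contracted graphs, in the spirit of Goodrich's algorithm for planar graphs~\cite{Goo95}. Unlike in the planar case, contraction can increase the density, so we contract only sets of small radius.

A graph is \emph{$(L,c)$-sparse} if $\nabla_r(G)\le(L(r+1))^c$ for all $r\ge 0$. It is \emph{$(L,c)$-tame} if in addition its components have at most $2^L$ vertices. Both properties pass to subgraphs, and a graph with $\ex(G)\le c$ is $(L,c)$-sparse for every $L\ge3$. In the next three lemmas, the exponents that depend only on $b$ and $c$, and the corresponding powers of $L$, are assumed to be precomputed. We use only values of $L$ for which $2^L$ fits in $\OO(1)$ words.

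\begin{theorem}[\cite{PRS94}]
\label{thm:prs}
Given an $n$-vertex graph and integers $\ell,h$, one can in polynomial time find either $K_h$ as a minor of depth $\OO(\ell\log n)$, or a set of $\OO(n/\ell+\ell h^2\log n)$ vertices whose deletion leaves components with at most $2n/3$ vertices.
\end{theorem}

The following consequence is standard; compare~\cite{DN16}.

\begin{lemma}
\label{lem:poly}
There is a computable $a_0=a_0(c,b)$ such that an $(L^{-b},L^{a_0})$-separator of an $(L,c)$-sparse graph can be computed in time $n^{\OO(1)}$.
\end{lemma}
\begin{proof}
Let $\eta=1/(4c+3)$. While some component has $\nu>L^{a_0}$ vertices, apply Theorem~\ref{thm:prs} to it with $\ell=\lceil\nu^\eta\rceil$ and $h=\ell^{2c}$. If $a_0$ is large enough, the depth $r=\OO(\ell\log\nu)$ satisfies $L(r+1)\le\ell^2/4$. Then $\nabla_r\le h/4$, which excludes the clique minor. We therefore get a set of size $\OO(\nu/\ell+\ell^{4c+2})$, which is at most $\nu^{1-\eta/2}$ for large $a_0$, and we delete it.

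Charge $\nu^{-\eta/2}$ to each vertex of the component. The sizes of the components in which a fixed vertex is charged decrease by a factor of at least $3/2$ each time. So its total charge is at most $L^{-a_0\eta/2}/(1-(2/3)^{\eta/2})$, which is at most $L^{-b}$ for large $a_0$.
\end{proof}

The contraction step uses ball growing~\cite{Awe85}.

\begin{lemma}
\label{lem:coarse}
Given an $(L,c)$-tame graph $G$ and integers $b,h\ge1$, we can compute in time $\OO(|G|)$ an $(L,c(b+3))$-tame graph $G'$ with at most $n/h$ vertices such that
\begin{itemize}
\item if the components of $G$ have at most $\nu$ vertices, then those of $G'$ have at most $\nu/h$ vertices;
\item every $(L^{-c-2b},\sigma)$-separator of $G'$ with $\sigma\ge1$ can be turned into a $(4L^{-b},\sigma hL^{c+b})$-separator of $G$ in time $\OO(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
As $m\le L^cn$, at most $2n/L^b$ vertices have degree more than $L^{c+b}$. Delete them. In the remaining graph, run a breadth-first search from any vertex until the next layer has at most $L^{-b}$ times as many vertices as the current ball. Delete that layer, set the ball aside, and repeat. This takes time $\OO(|G|)$. The set $X$ of all deleted vertices has size at most $3n/L^b$, and the balls are the components of $G-X$. A ball of radius $\rho$ has between $(1+L^{-b})^\rho$ and $2^L$ vertices, so $\rho\le L^{b+1}$.

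Discard the balls with fewer than $h$ vertices. By Lemma~\ref{lem:chop}, cut the search trees of the other balls into subtrees with between $h$ and $hL^{c+b}$ vertices. Contracting these subtrees gives $G'$. The bounds on the size of $G'$ and of its components are immediate. The subtrees have radius at most $L^{b+1}$. So a depth-$r$ minor of $G'$ is a depth-$r'$ minor of $G$, where $r'+1\le(2L^{b+1}+1)(r+1)\le L^{b+2}(r+1)$. It follows that $G'$ is $(L,c(b+3))$-tame.

Given a separator of $G'$ as in the statement, add the corresponding subtrees to $X$. This adds at most $L^{-c-2b}\cdot(n/h)\cdot hL^{c+b}=n/L^b$ vertices, and leaves components of size at most $\sigma hL^{c+b}$.
\end{proof}

\begin{lemma}
\label{lem:near}
There is a computable $a_1=a_1(c,b)$ such that an $(L^{-b},L^{a_1})$-separator of an $(L,c)$-tame graph can be computed in time $\OO(L^{a_1}n)$.
\end{lemma}
\begin{proof}
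Let $b'=b+3$ and $e=a_0(c(b'+3),c+2b')+c+b'$. We delete vertices in rounds $j=L-1,\dots,0$. Before round $j$ the components have at most $2^{j+1}L^e$ vertices, which is true at the start.

In round $j$, apply Lemma~\ref{lem:coarse} with $b'$ and $h=2^j$. The components of $G'$ have at most $2L^e$ vertices. Apply Lemma~\ref{lem:poly} to each of them separately, with $c+2b'$ in place of $b$, and transfer the separator back. This deletes at most $4n/L^{b'}$ vertices and leaves components with at most $2^jL^e$ vertices. A round takes time $L^{\OO(e)}n$. In total we delete at most $4Ln/L^{b+3}\le n/L^b$ vertices.
\end{proof}

\begin{lemma}
\label{lem:sep}
There is a computable $\sigma(c,\varepsilon)$ such that an $(\varepsilon,\sigma(c,\varepsilon))$-separator of a graph $G$ with $\ex(G)\le c$ can be computed in time $\OO(|G|)+f(c,\varepsilon)$.
\end{lemma}
\begin{proof}
Let $a_1=a_1(4c,c+2)$ and $e=2a_1+c+1$. We can find a $(4/L,L^e)$-separator of an $(L,c)$-tame graph $G$ in time $\OO(|G|)$ as follows. Apply Lemma~\ref{lem:coarse} with $b=1$ and $h=L^{a_1}$, and then apply Lemma~\ref{lem:near} to $G'$. The latter takes time $\OO(L^{a_1}n/h)=\OO(n)$.

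We do this twice. The input is $(L_1,c)$-tame for $L_1=\lceil\log n\rceil$. After the first separator is deleted, the graph is $(L_2,c)$-tame for $L_2=\lceil e\log L_1\rceil$. After the second is deleted, the components have at most $\nu=L_2^e$ vertices. To these components we apply Lemma~\ref{lem:poly} with $L=3/\varepsilon$ and $b=1$, by means of Lemma~\ref{lem:tab}.

Note that $\nu$ is polynomial in $\log\log n$. So if $n$ exceeds a computable function of $c$ and $\varepsilon$, the tabulation cost $\nu^{\OO(\nu^2)}$ is at most $n$, and each of the three separators has at most $\varepsilon n/3$ vertices. For smaller $n$ we use Lemma~\ref{lem:poly} directly.
\end{proof}

\subsection{Counting types}
Fix $q\ge0$. For $A\subseteq V(G)$ and vertices $u,v$, we write $u\sim_Av$ if $(G,\bar a,u)\equiv_q(G,\bar a,v)$, where $\bar a$ lists all of $A$. The next lemma is a variant of the bound on the number of types due to Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST18}. We need to name all of $A$ at once, so we include a proof. It uses weak coloring orders in the same way as the known bounds on neighborhood complexity~\cite{RSS19}.

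\begin{lemma}
\label{lem:types}
There is a computable $\lambda=\lambda(c,q,\gamma)\ge 1$ such that for every graph $G$ with $\ex(G)\le c$ and labels from $[\gamma]$, and for every $A\subseteq V(G)$, the relation $\sim_A$ has at most $\lambda(|A|+1)$ classes.
\end{lemma}
\begin{proof}
Let $\rho=2^{q+1}$ and $r=2\rho+1$. Given a linear order of $V(G)$, let $W_i(v)$ be the set of vertices $z$ such that $z$ is the smallest vertex on some path of length at most $i$ from $v$ to $z$. By a theorem of Zhu~\cite{Zhu09}, there is an order in which $|W_{2r}(v)|\le w$ for all $v$, where $w$ is computable from $c$ and $r$. Write $W=W_r$. Every path of length at most $r$ between $u$ and $v$ meets $W(u)\cap W(v)$ in its smallest vertex.

Let $A^*=\bigcup_{a\in A}W(a)$ and $Y(v)=W(v)\cap A^*$. If $z$ is the largest element of $Y(v)$, then $Y(v)\subseteq W_{2r}(z)$. So $Y$ takes at most $1+2^ww|A|$ values. It now suffices to show that every sufficiently large set of vertices with the same value of $Y$ contains two equivalent vertices, where the required size is computable from $c,q,\gamma$.

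The sets $W(v)$ are distinct, as $v$ is the largest element of $W(v)$. By the sunflower lemma we can pass to a large subset whose sets $W(v)$ have a common pairwise intersection $S$. Then $|S|\le w$ and $Y(v)\subseteq S$. Discard the chosen vertices that lie in $S$. In $G-S$, the remaining ones are at distance more than $r$ from each other and from $A\setminus S$.

For each remaining vertex $v$, let $B_v$ be the subgraph induced by the ball of radius $\rho$ around $v$ in $G-S$. These balls avoid $A$, and they are pairwise disjoint and non-adjacent. Extend the label of each vertex of $B_v$ by its neighborhood in $S$ and its distance from $v$ in $B_v$. The number of extended labels is bounded, so there are two vertices $u\ne v$ with $(B_u,u)\equiv_q(B_v,v)$. We show that $u\sim_Av$.

Define the \emph{level} of a vertex of $B_u$ or $B_v$ to be its distance label, and give all other vertices of $G$ level $\infty$. Duplicator maintains two numbers $\alpha<\beta$, initially $0$ and $\rho$, and one auxiliary game between $(B_u,u)$ and $(B_v,v)$. Every pebbled pair is either \emph{inner} or \emph{outer}. An inner pair is a pair of the auxiliary game, in either order, and has level at most $\alpha$. An outer pair consists of the same vertex twice, and has level at least $\beta$. Initially $(u,v)$ is inner and the pairs $(a,a)$ for $a\in A$ are outer.

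Suppose that Spoiler picks a vertex, and let $\mu=(\alpha+\beta)/2$. If its level is at most $\mu$, Duplicator answers in the other ball according to the auxiliary game, and sets $\alpha=\mu$. Otherwise Duplicator answers with the same vertex, and sets $\beta=\mu$. After $q$ rounds we have $\beta-\alpha=2$.

Labels are clearly preserved, and so are adjacency and equality between outer pairs. Two inner vertices on the same side either lie in the same ball, where the auxiliary game applies, or lie in different balls, as do their partners. Finally, an inner vertex is different from every outer vertex, and is adjacent to one only if that vertex is in $S$. Adjacency to $S$ is part of the extended labels. Hence Duplicator wins.
\end{proof}

\subsection{Computing a division}
A separator is not enough for our purpose, because one of its vertices may be adjacent to many components. We need to count boundary vertices with multiplicity, as in the divisions of Frederickson~\cite{Fre87}. We achieve this by finding a gap in the degree sequence.

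\begin{lemma}
\label{lem:div}
There is a computable $\tau=\tau(c,\varepsilon)$ with the following property. Given $G$ with $\ex(G)\le c$, we can compute in time $\OO(|G|)+f(c,\varepsilon)$ a set $X$ and a partition $P_1,\dots,P_\ell$ of $V(G)\setminus X$ such that $N(P_j)\subseteq X$ and $|P_j\cup N(P_j)|\le\tau$ for all $j$, and
\[|X|+\sum_{j=1}^\ell(|N(P_j)|+1)\le\varepsilon|G|+\tau .\]
\end{lemma}
\begin{proof}
Let $\delta=\varepsilon/5$. For $\Delta\ge1$, let $\sigma_\Delta=\sigma(c,\delta/\Delta)$ be as in Lemma~\ref{lem:sep}. Every depth-$\sigma_\Delta$ minor of $G$ has $\ex$ at most $c(2\sigma_\Delta+2)$. Let $\lambda_\Delta=\lambda(c(2\sigma_\Delta+2),0,1)$ be as in Lemma~\ref{lem:types}, and let
\[\Delta^+=2\lambda_\Delta(\sigma_\Delta\Delta+1)/\delta .\]
Starting from $1$ and iterating the map $\Delta\mapsto\Delta^+$, we form $2/\delta$ disjoint intervals $(\Delta,\Delta^+]$. For one of them, the set $M$ of vertices with degree in the interval has total degree at most $\delta m$. We find such an interval by counting the vertices of each degree. Both of its ends are bounded in terms of $c$ and $\varepsilon$.

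Let $H$ be the set of vertices of degree more than $\Delta^+$, so that $|H|\le2m/\Delta^+\le\delta m$. Compute a $(\delta/\Delta,\sigma_\Delta)$-separator $X_0$ of $G-M-H$, and let $X=X_0\cup M\cup H$. Then $|X|\le2\delta|G|$. Each component $J$ of $G-X$ has at most $\sigma_\Delta$ vertices and at most $\sigma_\Delta\Delta$ neighbors.

Group the components by the set $N(J)\cap H$. There are at most $\lambda_\Delta(|H|+1)$ groups, by Lemma~\ref{lem:types} applied with $q=0$ and $A=H$ to the graph in which the components are contracted. Split each group into \emph{full} pieces of exactly $1/\delta$ components and at most one smaller piece. These pieces are the sets $P_j$. Their sizes and their numbers of neighbors are bounded in terms of $c$ and $\varepsilon$.

At most $\delta|G|$ edges are incident with $X_0\cup M$, so $\sum_j|N(P_j)\setminus H|\le\delta|G|$. The sum of $|N(P_j)\cap H|+1$ over the full pieces is at most $\delta\sum_J(|N(J)|+1)\le\delta|G|$. Over the other pieces it is at most $\lambda_\Delta(|H|+1)(\sigma_\Delta\Delta+1)\le\delta m+\Delta^+$. Together with $|X|$, the total is at most $5\delta|G|+\Delta^+$.
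\end{proof}

\subsection{Proof of Theorem~\ref{thm:fo}}
Deleting vertices from a graph changes its first-order theory. We avoid this problem by shrinking the ranges of the quantifiers. Small sets of witnesses are used in a related way in~\cite{KS20,DMS23}.

\fothm*
\begin{proof}
Assume for now that $\ex(G)\le c$. Write $\varphi$ in prenex form as $\mathsf Q_1x_1\cdots\mathsf Q_qx_q\,\psi$. We consider instances $(G,D_1,\dots,D_q)$ with $D_i\subseteq V(G)$, which ask whether
\[G\models\mathsf Q_1x_1\in D_1\ \cdots\ \mathsf Q_qx_q\in D_q\ \psi .\]
Initially $D_i=V(G)$ for all $i$. We merge the labels that do not occur in $\varphi$, and record membership in the sets $D_i$ in the labels. The number $\gamma$ of labels then depends only on $\varphi$.

We show how to compute, in time $\OO(|G|)+f(c,\varphi)$, an equivalent instance on an induced subgraph of size at most $|G|/4+f(c,\varphi)$. As long as $|G|\ge4f(c,\varphi)$, such a round takes time $\OO(|G|)$ and halves the size. When $|G|<4f(c,\varphi)$ we use brute force. The total time is then as claimed.

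Let $\lambda=\lambda(c,q,\gamma)$. Apply Lemma~\ref{lem:div} with $1/\varepsilon=4(2^c+1)(\lambda+1)^q$. Let $G_j$ be the labeled graph on $P_j\cup N(P_j)$ that has the edges of $G$ with an end in $P_j$. These graphs have total size $\OO(|G|)$. Let $A_{j,0}=N(P_j)$. For $i=1,\dots,q$, consider the relation $\sim_{A_{j,i-1}}$ in $G_j$. Let $D_{j,i}\subseteq D_i\cap P_j$ contain one vertex from each class that meets $D_i\cap P_j$, and let $A_{j,i}=A_{j,i-1}\cup D_{j,i}$. The graphs $G_j$ have at most $\tau$ vertices. So after marking $N(P_j)$ in the labels, we can compute all these sets by Lemma~\ref{lem:tab}, using brute force as the procedure.

The new ranges are $D_i'=(D_i\cap X)\cup\bigcup_jD_{j,i}$, and the new graph is $G'=G[D_1'\cup\dots\cup D_q']$. By Lemma~\ref{lem:types} we have $|A_{j,i}|+1\le(\lambda+1)(|A_{j,i-1}|+1)$. Hence $G'$ has at most $(\lambda+1)^q(\varepsilon|G|+\tau)$ vertices. Since $\nabla_0(G)\le2^c$, we get $|G'|\le|G|/4+f(c,\varphi)$.

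\begin{claim}
For all $i\in[q]$, $\bar u\in D_1'\times\dots\times D_{i-1}'$, and $v\in D_i$, there is $v'\in D_i'$ such that $(G,\bar u,v)\equiv_q(G,\bar u,v')$.
\end{claim}
\begin{claimproof}
If $v\in X$, take $v'=v$. Otherwise $v\in P_j$ for some $j$, and we let $v'$ be its representative in $D_{j,i}$. Duplicator answers each move in $P_j$ by the strategy that witnesses $v\sim_{A_{j,i-1}}v'$ in $G_j$, and each other move by the same vertex. The game in $G_j$ fixes every vertex of $A_{j,i-1}$. This set contains $N(P_j)$ and all entries of $\bar u$ that lie in $P_j$. Therefore the answers to moves in $P_j$ stay in $P_j$, and all adjacencies between $P_j$ and the rest of $G$ are preserved.
\end{claimproof}

Let $\theta_i(x_1,\dots,x_i)$ be the formula $\mathsf Q_{i+1}x_{i+1}\in D_{i+1}\cdots\mathsf Q_qx_q\in D_q\ \psi$, and let $\theta_i'$ be the same formula with the new ranges. We show by downward induction that $\theta_i$ and $\theta_i'$ agree in $G$ on $D_1'\times\dots\times D_i'$. This is trivial for $i=q$. For the step, fix $\bar u\in D_1'\times\dots\times D_{i-1}'$. The formula $\theta_i$ has quantifier rank at most $q$ over the labeled graph $G$. By the claim and since $D_i'\subseteq D_i$, the formula $\theta_i(\bar u,\cdot)$ takes the same set of truth values on $D_i$ as on $D_i'$. On $D_i'$ it agrees with $\theta_i'(\bar u,\cdot)$ by induction. So $\theta_{i-1}(\bar u)$ and $\theta_{i-1}'(\bar u)$ agree. As $\theta_0'$ refers only to vertices of $G'$, the two instances are equivalent.

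Finally, the equivalence uses only that the sets $P_j$ partition $V(G)\setminus X$ and that $N(P_j)\subseteq X$, which can be checked. The assumption $\ex(G)\le c$ is needed only for the success of the subroutines and for the bounds on time and size, all of which are computable. If a subroutine fails or a bound is exceeded, we stop and report that $\ex(G)>c$.
\end{proof}

\subsection{Corollaries}
\focor*
\begin{proof}
Each of the problems is expressed by a first-order sentence that is computable from its parameters. A $K_h$-minor-free graph has at most $2^h$ edges per vertex (see~\cite{NO12}), and so do all of its minors. Hence it satisfies $\ex(G)\le h$. Now apply Theorem~\ref{thm:fo}.
\end{proof}

\section{Conclusions}
We gave TLFPT algorithms for unbreakable decompositions, treewidth reduction, and several classical separation problems on all undirected graphs, and for first-order logic on graphs of polynomial expansion. Thus true linearity does not depend on bounded treewidth, nor on the existence of small balanced separators. The additive terms in our algorithms are very large, and we did not try to optimize them. We proved Theorem~\ref{thm:cuts} only for the decision problems, because Theorem~\ref{thm:kls} does not return a witness.

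Theorem~\ref{thm:fo} does not cover all classes of bounded expansion. The first open case is that of graphs of maximum degree three, where we do not even know whether detecting a cycle of length exactly $k$ is in TLFPT. We prove no lower bounds, and this problem seems to be a good candidate for the question of~\cite{BDE26,KLS26} about problems that are linear FPT but not in TLFPT.

For separation problems we leave two questions. The first is whether testing $k$-vertex-connectivity, which is linear FPT by~\cite{Kor25}, is in TLFPT. Here a separator may cut off a few vertices anywhere inside an unbreakable bag, and there are no terminals to guide the search. The second is whether $s$--$t$ cuts of size $k$ in \emph{directed} graphs can be found in time $\OO(n+m)+f(k)$.

\begin{thebibliography}{BDE$^+$26}
\bibitem[AHU74]{AHU74} A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

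\bibitem[Awe85]{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.

\bibitem[BDE$^+$26]{BDE26} B.~M. Bumpus, R.~Downey, T.~Eagling-Vose, J.~Enright, M.~R. Fellows, D.~C. Kutner, L.~Larios-Jones, B.~Martin, F.~Rosamond, and E.~Yates. $O(n)+f(k)$: Truly linear FPT. arXiv:2606.02492, 2026.

\bibitem[Bod96]{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6), 1996.

\bibitem[CKL$^+$22]{CKL22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem[CLP$^+$19]{CLP19} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. Minimum bisection is fixed-parameter tractable. \emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem[DKT13]{DKT13} Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM}, 60(5), 2013.

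\bibitem[DMS23]{DMS23} J.~Dreier, N.~M\"ahlmann, and S.~Siebertz. First-order model checking on structurally sparse graph classes. In \emph{STOC}, 2023. arXiv:2302.03527.

\bibitem[DN16]{DN16} Z.~Dvo\v{r}\'ak and S.~Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.}, 30(2), 2016. arXiv:1504.04821.

\bibitem[FG01]{FG01} M.~Frick and M.~Grohe. Deciding first-order properties of locally tree-decomposable structures. \emph{J. ACM}, 48(6), 2001.

\bibitem[Fre87]{Fre87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16(6), 1987.

\bibitem[Goo95]{Goo95} M.~T. Goodrich. Planar separators and parallel polygon triangulation. \emph{J. Comput. Syst. Sci.}, 51(3), 1995.

\bibitem[IOY14]{IOY14} Y.~Iwata, K.~Oka, and Y.~Yoshida. Linear-time FPT algorithms via network flow. In \emph{SODA}, 2014.

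\bibitem[IYY18]{IYY18} Y.~Iwata, Y.~Yamaguchi, and Y.~Yoshida. 0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms. In \emph{FOCS}, 2018.

\bibitem[KLS26]{KLS26} T.~Korhonen, D.~Lokshtanov, and S.~Saurabh. Courcelle's theorem in truly linear FPT. arXiv:2607.11230, 2026.

\bibitem[Kor25]{Kor25} T.~Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. In \emph{STOC}, 2025. arXiv:2411.02658.

\bibitem[KS20]{KS20} W.~Kazana and L.~Segoufin. First-order queries on classes of structures with bounded expansion. \emph{Log. Methods Comput. Sci.}, 16(1), 2020. arXiv:1802.04613.

\bibitem[MOR13]{MOR13} D.~Marx, B.~O'Sullivan, and I.~Razgon. Finding small separators in linear time via treewidth reduction. \emph{ACM Trans. Algorithms}, 9(4), 2013. arXiv:1110.4765.

\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

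\bibitem[NO12]{NO12} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem[PRS94]{PRS94} S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{SODA}, 1994.

\bibitem[PST18]{PST18} M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. On the number of types in sparse graphs. In \emph{LICS}, 2018.

\bibitem[RS17]{RS17} M.~S. Ramanujan and S.~Saurabh. Linear-time parameterized algorithms via skew-symmetric multicuts. \emph{ACM Trans. Algorithms}, 13(4), 2017.

\bibitem[RSS19]{RSS19} F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos. Characterising bounded expansion by neighbourhood complexity. \emph{European J. Combin.}, 75, 2019.

\bibitem[RSV04]{RSV04} B.~Reed, K.~Smith, and A.~Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.}, 32(4), 2004.

\bibitem[Zhu09]{Zhu09} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309(18), 2009.
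\end{thebibliography}

\end{document}
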